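\documentclass[11pt]{amsart}
\title[Landau--Ginzburg Wall-Crossing without Localization]{Genus Zero Landau--Ginzburg Wall-Crossing without Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\nar}{\mathrm{nar}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorem1}{Theorem}
\theoremstyle{definition}
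\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Ross and Ruan proved that the large $\cJ$-functions of the genus zero weighted Fan--Jarvis--Ruan--Witten theories of a Fermat polynomial lie on the Lagrangian cone of the unweighted theory. We give a short proof which uses no torus action, graph space, or master space. When the weights cross a single wall, certain linear factors of the total Chern class of the Witten bundle shift by multiples of one boundary divisor, and the remaining factor is unchanged. The product of these multiples is a coefficient of the $I$-function. The theorem follows by induction on the number of walls.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let
\[
W=x_1^{d/w_1}+\dots+x_N^{d/w_N}
\]
be a Fermat polynomial, where the exponents $d/w_j$ are integers greater than one and $\gcd(w_1,\dots,w_N,d)=1$. Its \emph{charges} are $q_j:=w_j/d$. We place no condition on their sum.

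The Fan--Jarvis--Ruan--Witten (FJRW) invariants of $W$ are intersection numbers on moduli spaces of $d$-spin curves \cite{fjr:we}. Giving some of the marked points a weight $\epsilon$ produces a family of theories, the Landau--Ginzburg phase of the gauged linear sigma model \cite{fjr:glsm}. Ross--Ruan \cite{rr} determined how the genus zero invariants depend on $\epsilon$. They obtained relations by localization on graph spaces, and then used a second localization and a recursion to show that these relations characterize the points of Givental's cone. Wall-crossing formulas in all genera were later proved by Zhou \cite{z}, by localization on a master space, and by Clader--Janda--Ruan \cite{cjr}, by localization on a twisted graph space.

In this paper we prove the theorem of Ross--Ruan by comparing the Witten bundles on the two sides of a wall directly.

\subsection*{Statement of Results}

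The weighted invariants are collected in a series $\cJ^\epsilon(t,u,z)$ whose unstable terms are explicit monomials $\mu_B(z)$, one for each collection $B$ of light points which are allowed to coincide. The series $\cJ^\infty(t,-z)$ parametrizes the FJRW cone $\cL$. Definitions are given in Section \ref{sec:main}.

\begin{theorem1}[Theorem \ref{thm}; Ross--Ruan {\cite[Theorem 1]{rr}}]\label{thm1}
For every Fermat polynomial $W$ and every $\epsilon>0$, the series $\cJ^\epsilon(t,u,-z)$ is an $\cH[[u]]$-valued point of $\cL$.
\end{theorem1}

We deduce this from a formula for individual invariants, in which the light points may have different weights. Write $\nu_B(z)$ for the polynomial part of $\mu_B(-z)$.

\begin{theorem1}[Theorem \ref{partition}]\label{thm2}
Let $X$ be a list of $m\geq 1$ descendant insertions at points of weight one, and let $Y$ be a set of light points with weights $a=(a_i)$. If $m+\sum a_i>2$, then
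\[
\langle X\,|\,Y\rangle^a=\sum_{\{B_1,\dots,B_r\}}\big\langle X,\nu_{B_1}(\psi),\dots,\nu_{B_r}(\psi)\big\rangle^\infty,
\]
where the sum runs over the partitions of $Y$ into blocks of weight at most one.
\end{theorem1}

Here is the idea. Crossing a wall contracts the rational tails which carry a fixed set $I$ of markings, and the spin bundles before and after the contraction differ by a multiple of the divisor of tails. Allowing poles at one point of $I$ lowers this multiple until it no longer affects cohomology. Thus the whole change in the Witten bundle takes place in the polar parts, which are line bundles with known Chern classes. We need neither the splitting property of the Witten class, nor Ramond vanishing, nor any property of $\cL$ beyond its definition.

Several ingredients come from earlier work. Crossing one wall at a time and summing over partitions is the method of Alexeev--Guy \cite{ag} for descendants of weighted stable maps; see Blankers--Cavalieri \cite{bc} for generating functions of $\psi$-classes on Hassett spaces. In the geometric phase, Ciocan-Fontanine--Kim \cite{cfk} compare virtual classes along the contraction of rational tails, using MacPherson's graph construction. Twisting a line bundle so that it descends along such a contraction is also familiar from quasimap theory. For arbitrarily small weights, the explicit change of variables appears in \cite{z}. What we add is the comparison of Chern classes in Lemma \ref{wall}, which lets the method of \cite{ag} apply to the Witten class.

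\subsection*{Plan of the Paper}

Section \ref{sec:main} recalls the moduli spaces, the invariants, and the statement of the theorem. The proof occupies Section \ref{sec:proofs}. Section \ref{sec:app} records the consequence for the big $I$-function and an example.

\section{Weighted Landau--Ginzburg Theory}\label{sec:main}

We work over $\C$, and cohomology has rational coefficients. The fractional part of a number $b$ is $\langle b\rangle$.

\subsection{Moduli Spaces}\label{sec:moduli}

Let $S$ be a finite set with rational weights $0<a_i\leq 1$, at least one of which equals $1$. Call $B\subseteq S$ \emph{small} if $a(B):=\sum_{i\in B}a_i\leq 1$.

\begin{definition}
A connected nodal curve of genus zero with smooth marked points $(y_i)_{i\in S}$ is \emph{$a$-stable} if every set of coinciding markings is small and $\omega(\sum a_iy_i)$ is ample.
\end{definition}

Ampleness means that $a(S)>2$, that each component with two nodes carries a marking, and that the markings on each component with one node form a set which is not small. Since one weight equals $1$, the first condition says that the other markings form a set which is not small. Hence \emph{stability depends only on which sets are small}.

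When $a(S)>2$, the $a$-stable curves are parametrized by a smooth projective variety $\M_a$. If $\wt a_i\geq a_i$ for all $i$, then contracting, in families, the components which become unstable defines a birational morphism $\rho:\M_{\wt a}\to\M_a$ \cite[Theorems 2.1, 3.6 and 4.1]{h}.

\begin{definition}
Fix an integer \emph{label} $l_i$ for each $i\in S$. An \emph{$a$-stable spin curve} is an $a$-stable curve with a balanced orbifold structure of order $d$ at each node, together with a line bundle $L$ and an isomorphism
\begin{equation}\label{root}
L^{\otimes d}\cong\omega\Big(-\sum_{i\in S} l_iy_i\Big).
\end{equation}
We denote their moduli stack by $\cR_a$ and its universal curve by $\pi:C\to\cR_a$.
\end{definition}

We use the following standard description of this stack \cite{o,c,fjr:glsm}. It is empty unless $a(S)>2$ and $d$ divides $2+\sum l_i$. In that case it is a smooth proper Deligne--Mumford stack with coarse space $\M_a$ and generic stabilizer of order $d$. Near a node, $C$ is the quotient of $\{vw=s\}$ by the action $(v,w)\mapsto(\zeta v,\zeta^{-1}w)$ of the $d$-th roots of unity. Here $s$ is a local coordinate on $\cR_a$, and $s^d$ is an equation for the corresponding boundary divisor of $\M_a$. We identify the rational cohomology of a stack with that of its coarse space, so that $d\int_{\cR_a}=\int_{\M_a}$.

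\subsection{The Witten Class and Invariants}

A residue $k$ modulo $d$ is \emph{narrow} if $q_j(k+1)\notin\Z$ for all $j$, and \emph{broad} otherwise. The state space $H'_W$ has a basis $\phi_k$ indexed by the set $\nar$ of narrow residues, with dual basis $\phi^k:=\phi_{d-2-k}$. We put $\phi_k:=0$ for broad $k$.

On a family of spin curves, set
\begin{equation}\label{Lj}
L_j:=L^{\otimes w_j}\Big(\sum_{i\in S}\lfloor q_jl_i\rfloor y_i\Big).
\end{equation}
Replacing $l_i$ by $l_i+d$ and $L$ by $L(-y_i)$ does not change $L_j$, so labels matter only modulo $d$. By \eqref{root},
\begin{equation}\label{power}
L_j^{\otimes 1/q_j}\cong\omega\Big(-\sum_{i\in S}\frac{\langle q_jl_i\rangle}{q_j}\,y_i\Big),
\qquad
c_1(L_j)=q_jc_1(\omega)-\sum_{i\in S}\langle q_jl_i\rangle[y_i].
\end{equation}

\begin{lemma}[Concavity]\label{concavity}
Let $A$ be a line bundle on a spin curve. Suppose that a positive power of $A$ is isomorphic to $\omega(y-D)$, where $y$ is a smooth point and $D$ is an effective divisor in the smooth locus. Then $H^0(A)=0$.
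\end{lemma}

\begin{proof}
A power of a nonzero section would give a nonzero section of $\omega(y)$ on the coarse curve. By the residue theorem it has no pole at $y$, and $H^0(\omega)=0$ in genus zero.
\end{proof}

Hence the \emph{Witten bundle} $\cW:=\bigoplus_j(R^1\pi_*L_j)^\vee$ is a vector bundle whose formation commutes with base change.

Now divide $S$ into $m\geq 1$ \emph{heavy} markings, of weight one and with narrow labels $k_1,\dots,k_m$, and a set $Y$ of \emph{light} markings, with weights $a_i$ and narrow labels $l_i$. Let $\psi_i$ be the cotangent class at the $i$-th heavy marking. For $X=(\phi_{k_1}\psi^{e_1},\dots,\phi_{k_m}\psi^{e_m})$ define
\[
\langle X\,|\,Y\rangle^a:=d\int_{\cR_a}e(\cW)\prod_{i=1}^m\psi_i^{e_i},
\]
and extend multilinearly. The invariant is zero if $\cR_a$ is empty. When $Y=\emptyset$ it is the FJRW invariant $\langle X\rangle^\infty$. When all light weights equal $\epsilon\leq1$ we denote it by $\langle X\,|\,\phi_{l_1},\dots,\phi_{l_n}\rangle^\epsilon$. For $\epsilon>1$, invariants with light markings are zero by convention.

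\begin{remark}
These are the invariants of \cite{rr}. There a heavy marking with narrow label $0\leq k\leq d-2$ is an orbifold point at which $L$ has multiplicity $k+1$ and $\omega$ acquires a logarithmic pole. Forgetting the orbifold structure at such points and pushing $L$ forward is a reversible operation which produces a root \eqref{root}. It preserves cohomology, and it carries the bundle $L_j$ of \cite{rr} to \eqref{Lj}, because $\lfloor q_j(k+1)\rfloor=\lfloor q_jk\rfloor$ for narrow $k$. Compare \cite[Section 2.6]{z}.
\end{remark}

\subsection{Wall-Crossing Formula}

For a set $B$ of markings with narrow labels, put
\[
l_B:=\sum_{i\in B}l_i,\qquad \gamma_j(B):=q_j+\sum_{i\in B}\langle q_jl_i\rangle,
\]
and define the monomials
\begin{equation}\label{mu}
P_B(z):=\prod_{j=1}^N\prod_{p=1}^{\lfloor\gamma_j(B)\rfloor}\big((\gamma_j(B)-p)z\big),
\qquad
\mu_B(z):=z^{1-|B|}P_B(z)\,\phi_{l_B}.
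\end{equation}
Note that $\mu_{\{i\}}=\phi_{l_i}$. If $l_B$ is broad, then some $\gamma_j(B)$ is a positive integer, so $P_B=0$. Let $[\ \cdot\ ]_+$ and $[\ \cdot\ ]_-$ denote the parts of a series with nonnegative and with negative powers of $z$, and put $\nu_B(z):=[\mu_B(-z)]_+$. Writing $\mu_{l_1,\dots,l_n}$ for the monomial of $n$ markings with the given labels, set
\[
\mu^\epsilon(u,z):=\sum_{1\leq n\leq 1/\epsilon}\ \sum_{l_1,\dots,l_n\in\nar}\frac{u^{l_1}\cdots u^{l_n}}{n!}\,\mu_{l_1,\dots,l_n}(z)
\]
and $\nu^\epsilon(u,z):=[\mu^\epsilon(u,-z)]_+$.

Let $\bt(z)=\sum t^k_e\phi_kz^e$ and $\bu=\sum u^k\phi_k$, where $t^k_e$ and $u^k$ are formal variables. The \emph{large $\cJ^\epsilon$-function} is
\begin{equation}\label{J}
\begin{split}
\cJ^\epsilon(t,u,z):={}&z\phi_0+\mu^\epsilon(u,z)+\bt(-z)\\
&+\sum_{k\in\nar}\ \sum_{m,n\geq0}\frac{\phi^k}{m!\,n!}\Big\langle\frac{\phi_k}{z-\psi},\bt(\psi)^m\,\Big|\,\bu^n\Big\rangle^\epsilon,
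\end{split}
\end{equation}
where exponents on insertions indicate repetition. For $\epsilon>1$ it does not involve $u$, and we call it $\cJ^\infty(t,z)$.

Givental's cone $\cL\subset\cH:=H'_W((z^{-1}))$ is the graph of the differential of the genus zero FJRW potential, that is, the locus parametrized by $\cJ^\infty(t,-z)$. As in \cite{rr}, an \emph{$\cH[[u]]$-valued point of $\cL$} is a series $\cJ^\infty(\hat t,-z)$, where $\hat\bt(z)=\bt(z)+O(u)$ is a power series in $u$ with coefficients in $H'_W[z]$.

\begin{theorem}\label{thm}
For every $\epsilon>0$,
\[
\cJ^\epsilon(t,u,z)=\cJ^\infty(\hat t,z),\qquad\text{where}\quad\hat\bt(z)=\bt(z)+\nu^\epsilon(u,z).
\]
In particular, $\cJ^\epsilon(t,u,-z)$ is an $\cH[[u]]$-valued point of $\cL$.
\end{theorem}

\begin{remark}
The series $z\phi_0+\mu^\epsilon$ is the sum of unstable terms in \cite{rr}: collect equal labels and substitute $b=\gamma_j(B)-q_j-p$ in \eqref{mu}. In two places we read the displayed definition in \cite{rr} as it is used in the proof there. First, terms with broad $l_B$ are omitted, as they must be for $\cJ^\epsilon$ to take values in $\cH$. Second, the bound on $n$, printed there as $\lceil1/\epsilon\rceil$, is $n\leq1/\epsilon$. This is the range in which one heavy and $n$ light markings are unstable.
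\end{remark}

\section{Proof of Wall-Crossing}\label{sec:proofs}

Our tool is the filtration by order of pole at a marking $y$. For any family of spin curves and any $n\geq0$, the exact sequences
\[
0\to L_j((p-1)y)\to L_j(py)\to L_j(py)|_y\to0
\]
give the following identity in the $K$-theory of the base:
\begin{equation}\label{poles}
[R^1\pi_*L_j]=-[R\pi_*L_j(ny)]+\sum_{p=1}^n[y^*L_j(py)].
\end{equation}

\subsection{The Unstable Terms}

We first find the monomials $\mu_B$ on the simplest moduli spaces.

\begin{lemma}\label{proj}
Suppose that there is one heavy marking $x$, and that $Y$ is not small while all of its proper subsets are. Then $\M_a\cong\proj^{|Y|-2}$, the class $\psi$ at $x$ is the hyperplane class, and
\[
\sum_{k\in\nar}\phi^k\Big\langle\frac{\phi_k}{z-\psi}\,\Big|\,Y\Big\rangle^a=[\mu_Y(z)]_-.
\]
\end{lemma}

\begin{proof}
The description of $\M_a$ is well known \cite{h,ag}. A reducible stable curve has at least two end components, which carry disjoint sets of markings that are not small. No two such sets exist, so every stable curve is smooth. Placing $x$ at $\infty$, the $y_i$ are points of the affine line, not all equal, up to translation and scaling. Thus $\M_a\cong\proj^{|Y|-2}$. The linear forms $y_i-y_{i'}$ are sections of the cotangent line at $x$, which is therefore $\so(1)$.

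Only the label $k\equiv-2-l_Y$ can contribute, and then $\phi^k=\phi_{l_Y}$. If $l_Y$ is broad, both sides vanish. Otherwise $k$ is narrow, so $\beta_j:=q_j+\langle q_jk\rangle$ lies strictly between $0$ and $1$. Write $\gamma_j=\gamma_j(Y)$ and $n_j=\lfloor\gamma_j\rfloor$. By \eqref{power}, $L_j$ has degree $-\beta_j-\gamma_j$. This is an integer, so $\beta_j+\gamma_j=n_j+1$. Hence $L_j(n_jx)$ has degree $-1$ and no cohomology. Since $c_1(x^*L_j(px))=(\beta_j-p)\psi$, the identity \eqref{poles} gives
\[
e(\cW)=\prod_{j=1}^N\prod_{p=1}^{n_j}\big((p-\beta_j)\psi\big)=P_Y(\psi),
\]
where the second equality replaces $p$ by $n_j+1-p$. Finally,
\[
\int_{\proj^{|Y|-2}}\frac{P_Y(\psi)}{z-\psi}=\big[z^{1-|Y|}P_Y(z)\big]_-.\qedhere
\]
\end{proof}

\subsection{Crossing One Wall}

Let $I\subseteq Y$ with $|I|\geq2$. We say that $a$ \emph{lies on the wall of $I$} if $a(I)=1$ and no other subset of $Y$ with at least two elements has weight one. Let $\wt a$ be obtained by raising the weight of one element of $I$ slightly. Then the small sets for $\wt a$ are exactly the small sets for $a$ other than $I$.

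\begin{lemma}\label{wall}
Suppose that $a$ lies on the wall of $I$, and that $m\geq2$ or $I\neq Y$. Then
\begin{equation}\label{onewall}
\langle X\,|\,Y\rangle^a=\langle X\,|\,Y\rangle^{\wt a}+\langle X,\nu_I(\psi)\,|\,Y\setminus I\rangle^a.
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis gives $a(S)>2$. We may assume that $d$ divides $2+\sum_{i\in S} l_i$, since otherwise all three terms vanish. Write $\gamma_j=\gamma_j(I)$, $n_j=\lfloor\gamma_j\rfloor$ and $\kappa=\sum n_j$. Products over $(j,p)$ run over the $\kappa$ pairs with $1\leq p\leq n_j$.

\subsubsection*{Step 1: The Divisor of Tails}

In this proof a \emph{tail} is a component with one node whose set of markings is $I$. On an $\wt a$-stable curve, $\omega(\sum a_iy_i)$ has degree zero on a tail and positive degree on every other component. So $\rho:\M_{\wt a}\to\M_a$ contracts the tails and nothing else. By Lemma \ref{proj}, the curves with a tail form a boundary divisor
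\[
\iota:E=\proj^{|I|-2}\times Z\hookrightarrow\M_{\wt a},
\]
where $Z$ is the moduli space in which $I$ is replaced by one heavy marking $\bullet$. The normal bundle of a boundary divisor is the tensor product of the two tangent lines at the node. Thus
\begin{equation}\label{normal}
\iota^*[E]=-h-\psi_\bullet,
\end{equation}
where $h$ is the hyperplane class.

Let $\wt\pi:\wt C\to\cR_{\wt a}$ be the universal curve, with markings $\wt y_i$, root $\wt L$ and Witten bundle $\wt\cW$. Let $T\subset\wt C$ be the reduced union of the tails. It is a family of orbifold lines $\proj(1,d)$ over the reduced preimage of $E$. By the local description in Section \ref{sec:moduli}, $T$ is a prime divisor in the smooth stack $\wt C$, the bundle $\so(T)$ has degree $-1/d$ on each tail, and $\wt y_i^{\,*}(d[T])=[E]$ for $i\in I$.

\subsubsection*{Step 2: Contracting the Spin Structure}

Let $f:\wt C\to C$ be the contraction of the tails over $\cR_{\wt a}$, where the orbifold structure is kept at the surviving nodes. Write $\pi:C\to\cR_{\wt a}$ for the contracted family and $y_i=f\circ\wt y_i$ for its markings. The map $f$ is an isomorphism away from $T$, and $Rf_*\so=\so$. We have
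\[
f^*\omega_C=\omega_{\wt C}(-dT),\qquad
f^*\so(y_i)=\begin{cases}\so(\wt y_i+dT)&i\in I,\\ \so(\wt y_i)&i\notin I.\end{cases}
\]
Indeed, in each case the two sides agree away from $T$, so they differ by a multiple of $T$, and both have degree zero on a tail.

It follows that the $d$-th power of $\wt L(-(1+l_I)T)$ is the pull-back of $\omega_C(-\sum l_iy_i)$. In particular $\wt L(-(1+l_I)T)$ has degree zero on each tail. A line bundle of degree zero on $\proj(1,d)$ is trivial, so this bundle descends along $f$:
\[
\wt L(-(1+l_I)T)=f^*L,\qquad L^{\otimes d}\cong\omega_C\Big(-\sum l_iy_i\Big).
\]
Thus $(C,L)$ is a family of $a$-stable spin curves. It defines a morphism $\cR_{\wt a}\to\cR_a$ lying over $\rho$, and its Witten bundle $\cW$ is pulled back from $\cR_a$.

Fix one marking in $I$, and call it $\wt y$ on $\wt C$ and $y$ on $C$. Since $q_j(1+l_I)-\sum_{i\in I}\lfloor q_jl_i\rfloor=\gamma_j$, substituting the formulas above in \eqref{Lj} gives, for every integer $p$,
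\begin{equation}\label{twist}
\wt L_j(p\wt y)=f^*\big(L_j(py)\big)\otimes\so\big(d(\gamma_j-p)T\big).
\end{equation}

\subsubsection*{Step 3: Comparing Chern Classes}

For $p=n_j$, the coefficient of $T$ in \eqref{twist} is an integer between $0$ and $d-1$. So $f^*(L_j(n_jy))$ is a subsheaf of $\wt L_j(n_j\wt y)$, and the quotient is filtered by line bundles on $T$ whose degrees on a tail lie strictly between $-1$ and $0$. Such a bundle on $\proj(1,d)$ pushes forward to $\so_{\proj^1}(-1)$, so it has no cohomology. Therefore
\[
R\wt\pi_*\wt L_j(n_j\wt y)\cong R\pi_*L_j(n_jy).
\]
Set
\[
V:=-\sum_j[R\pi_*L_j(n_jy)]^\vee,\qquad\xi_{j,p}:=-c_1\big(y^*L_j(py)\big).
\]
Apply \eqref{poles} with $n=n_j$ to both families, and compare the line bundles which appear by pulling \eqref{twist} back along $\wt y$. We find that $\cW$ and $\wt\cW$ both have rank $\rk V+\kappa$, and that
\begin{equation}\label{chern}
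\begin{aligned}
c(\cW)&=c(V)\prod_{j,p}\big(1+\xi_{j,p}\big),\\
c(\wt\cW)&=c(V)\prod_{j,p}\big(1+\xi_{j,p}-(\gamma_j-p)[E]\big).
\end{aligned}
\end{equation}

\subsubsection*{Step 4: Restricting to $E$}

Over $E$, the markings $y_i$ of $C$ with $i\in I$ all equal $y$, and no other marking meets $y$. By \eqref{power},
\begin{equation}\label{xi}
\iota^*\xi_{j,p}=-(\gamma_j-p)\psi_\bullet,
\end{equation}
and over $E$ we have
\[
L_j(n_jy)^{\otimes1/q_j}\cong\omega\Big(y-\frac{\langle\gamma_j\rangle}{q_j}\,y-\sum_{i\notin I}\frac{\langle q_jl_i\rangle}{q_j}\,y_i\Big).
\]
By Lemma \ref{concavity}, $V|_E$ is the class of the vector bundle $\bigoplus_j(R^1\pi_*L_j(n_jy))^\vee$.

Suppose that $l_I$ is narrow. Then $\lfloor q_j(1+l_I)\rfloor=\lfloor q_jl_I\rfloor$, so
\[
n_j+\sum_{i\in I}\lfloor q_jl_i\rfloor=\lfloor q_jl_I\rfloor.
\]
Hence, over $E$, the bundle $L_j(n_jy)$ is the one defined by \eqref{Lj} when $I$ is regarded as a single marking $\bullet$ with label $l_I$. In this case $V|_E$ is therefore the pull-back of the Witten bundle $\cW_Z$ of $Z$.

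\subsubsection*{Step 5: The Top Degree}

View the two products in \eqref{chern} as polynomials in the symbols $\xi_{j,p}$ and $[E]$. Their difference is $[E]\cdot Q$, where $Q$ is a polynomial of degree at most $\kappa-1$. Hence
\[
c(\cW)-c(\wt\cW)=\iota_*\big(c(V|_E)\,\iota^*Q\big).
\]
By \eqref{normal} and \eqref{xi}, the class $\xi_{j,p}-(\gamma_j-p)[E]$ restricts to $(\gamma_j-p)h$. So the part of $\iota^*Q$ of degree $\kappa-1$ is the polynomial
\[
\frac{P_I(h)-P_I(-\psi_\bullet)}{h+\psi_\bullet}=P_I(1)\sum_{r=0}^{\kappa-1}h^r(-\psi_\bullet)^{\kappa-1-r}.
\]
Since $V|_E$ is a vector bundle, $c(V|_E)$ vanishes above degree $\rk V$. Taking the terms of degree $\rk V+\kappa$, we obtain
\begin{equation}\label{euler}
e(\cW)-e(\wt\cW)=P_I(1)\,\iota_*\Big(e(V|_E)\sum_{r=0}^{\kappa-1}h^r(-\psi_\bullet)^{\kappa-1-r}\Big).
\end{equation}

Multiply \eqref{euler} by the $\psi$-classes in $X$ and integrate over $\M_{\wt a}$. Because $f$ is an isomorphism near the heavy markings, these classes are pulled back from $\M_a$, and their restrictions to $E$ are pulled back from $Z$. As $\rho$ is birational, the left side gives $\langle X\,|\,Y\rangle^a-\langle X\,|\,Y\rangle^{\wt a}$.

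If $l_I$ is broad, then $P_I=0$ and $\nu_I=0$, and we are done. If $l_I$ is narrow, then $e(V|_E)=e(\cW_Z)$, and integration over $\proj^{|I|-2}$ selects the term $r=|I|-2$. What remains is the insertion $P_I(1)(-\psi)^{\kappa+1-|I|}\phi_{l_I}$ at $\bullet$ if the exponent is nonnegative, and zero otherwise. This insertion is $\nu_I(\psi)$.
\end{proof}

\subsection{Summing over Walls}

It is convenient to include the polar unstable terms in the bracket. If $m=1$ and $Y$ is small, the moduli space is empty, and we define $\langle X\,|\,Y\rangle^a_*$ by
\[
\sum_{k\in\nar}\phi^k\Big\langle\frac{\phi_k}{z-\psi}\,\Big|\,Y\Big\rangle^a_*:=[\mu_Y(z)]_-.
\]
This is zero when $|Y|\leq1$. In all other cases we put $\langle X\,|\,Y\rangle^a_*:=\langle X\,|\,Y\rangle^a$.

For the starred brackets, \eqref{onewall} holds on every wall. Indeed, in the situation of Lemma \ref{wall} the stars change nothing. In the remaining case, $m=1$ and $I=Y$, the first two brackets agree by Lemma \ref{proj}, and the third vanishes because it has only two markings.

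\begin{theorem}\label{partition}
For all $m\geq1$ and all weights $a$,
\[
\langle X\,|\,Y\rangle^a_*=\sum_{\{B_1,\dots,B_r\}}\big\langle X,\nu_{B_1}(\psi),\dots,\nu_{B_r}(\psi)\big\rangle^\infty,
\]
where the sum runs over the partitions of $Y$ into nonempty small sets.
\end{theorem}

\begin{proof}
We use induction on the number of small subsets of $Y$ with at least two elements. If there are none, we may take all weights equal to one. Only the partition into singletons occurs, and $\nu_{\{i\}}=\phi_{l_i}$, so the two sides agree.

Otherwise, decrease the light weights slightly, keeping the same small sets, so that distinct subsets of $Y$ have distinct weights. Let $I$ be the heaviest small set with at least two elements, and replace each light weight $a_i$ by $\min(1,a_i/a(I))$. A set $B\subseteq Y$ with $|B|\geq2$ is small for the new weights exactly when its old weight was at most that of $I$. So the small sets, and with them both sides of the formula, are unchanged. Now $a$ lies on the wall of $I$.

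The inductive hypothesis applies to both terms on the right side of \eqref{onewall}. The first is the sum over the partitions which do not have $I$ as a block, and the second is the sum over those which do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
For $\epsilon>1$ there is nothing to prove. For $\epsilon\leq1$, move $[\mu^\epsilon]_-$ into the brackets in \eqref{J}. Since $[\mu^\epsilon(u,z)]_+=\nu^\epsilon(u,-z)$, this gives
\[
\cJ^\epsilon(t,u,z)=z\phi_0+\hat\bt(-z)+\sum_{k,m,n}\frac{\phi^k}{m!\,n!}\Big\langle\frac{\phi_k}{z-\psi},\bt(\psi)^m\,\Big|\,\bu^n\Big\rangle^\epsilon_*.
\]
Apply Theorem \ref{partition} to each bracket. A block is small exactly when it has at most $1/\epsilon$ elements. A partition with $r$ blocks can be ordered in $r!$ ways, and there are $n!/(b_1!\cdots b_r!)$ ordered partitions with block sizes $b_1,\dots,b_r$. So the last sum equals
\[
\sum_{k,m,r}\frac{\phi^k}{m!\,r!}\Big\langle\frac{\phi_k}{z-\psi},\bt(\psi)^m,\nu^\epsilon(u,\psi)^r\Big\rangle^\infty
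=\sum_{k,m}\frac{\phi^k}{m!}\Big\langle\frac{\phi_k}{z-\psi},\hat\bt(\psi)^m\Big\rangle^\infty.
\]
Thus $\cJ^\epsilon(t,u,z)=\cJ^\infty(\hat t,z)$.
\end{proof}

\section{Applications}\label{sec:app}

Define $\mu^0$ and $\nu^0$ by dropping the upper bound on $n$ in $\mu^\epsilon$ and $\nu^\epsilon$. The \emph{big $I$-function} is $\bI(u,z):=z\phi_0+\mu^0(u,z)$. As in \cite{rr}, the Landau--Ginzburg mirror theorem (see \cite{cir} for the Calabi--Yau case) is a limit of the wall-crossing formula.

\begin{corollary}
As power series in $u$, we have $\bI(u,z)=\cJ^\infty(\nu^0,z)$. In particular, $\bI(u,-z)$ lies on $\cL$.
\end{corollary}

\begin{proof}
Set $t=0$ in Theorem \ref{thm}. In degrees at most $1/\epsilon$ in $u$, the brackets in \eqref{J} vanish and $\mu^\epsilon$ agrees with $\mu^0$. Now let $\epsilon$ tend to zero.
\end{proof}

Theorem \ref{partition} also computes individual invariants. For example, let $W$ be the Fermat quintic, and let $Y$ be a small set of seven points with label $1$. For $|B|=5,6,7$, the monomial $\mu_B$ equals
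\[
(1/5)^5z\phi_0,\qquad(2/5)^5\phi_1,\qquad(3/5)^5z^{-1}\phi_2,
\]
respectively, and $\nu_B=0$ for $|B|=2,3,4,7$. Taking $X=\phi_1$ gives
\[
\frac{3^5}{5^5}=\big\langle\underbrace{\phi_1,\dots,\phi_1}_{8}\big\rangle^\infty-\frac{21}{5^5}\langle\phi_1,\phi_1,\phi_1,\phi_0\psi\rangle^\infty+\frac{7\cdot2^5}{5^5}\langle\phi_1,\phi_1,\phi_1\rangle^\infty.
\]
The last two invariants equal $1$, since their Witten bundles have rank zero. Hence the eight-point invariant is $8/625$.

\end{document}
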